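# Local minimax rates for testing Hölder densities in every $L_t$ norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local minimax radius for testing a Hölder density $p_0$ on $\mathbb R^d$ against Hölder alternatives separated in $L_t$. Chhor and Carpentier stated this radius for $t\in[1,2]$, under an extra assumption on all densities when the smoothness exceeds 1. We remove the assumption and determine the radius for every null when $t\in[1,2]$ or $t=\infty$. For $2<t<\infty$ we give an explicit upper bound for every null, and a matching lower bound under a mild condition on the null alone. There is a phase transition at $t=2+d/(2\alpha)$, beyond which higher-order collisions produce new terms. We also show that the Chhor–Carpentier formula can be too large by a power of $n$ when $1<t\le2$. The true radius depends on the geometry of the level sets of $p_0$.

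## 1. Introduction

Let $\mathcal H(\alpha,L)$ be the set of $\lceil\alpha\rceil-1$ times differentiable functions on $\mathbb R^d$ with $|p(y)-T_xp(y)|\le L\|y-x\|^\alpha$, where $T_xp$ is the Taylor polynomial of that degree at $x$. Fix $\eta\in(0,1)$, $\delta\in(0,1]$, $t\in[1,\infty]$ and a density $p_0\in\mathcal H(\alpha,L)$. From $n$ i.i.d. observations with density $p$ we test
$$p=p_0\qquad\text{against}\qquad p\in\mathcal H(\alpha,(1+\delta)L),\quad\|p-p_0\|_t\ge\rho .$$
The radius $\rho^*$ is the infimum of those $\rho$ for which the minimax sum of the two error probabilities is at most $\eta$. Constants, including those in $\lesssim$ and $\asymp$, depend only on $(\alpha,d,t,\eta,\delta)$ unless stated otherwise.

Tests may be randomised. This does not affect the rates: for large $n$ the order of the sample supplies the randomness, and for bounded $n$ all our rates are comparable to the diameter of the class.

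**Known results.** The rate $n^{-2\alpha/(4\alpha+d)}$ for the uniform null is classical [8, 1]; see [10] for its dependence on the error levels. Balakrishnan and Wasserman [3] gave nearly matching local bounds for $t=1$ and $\alpha\le1$. The strongest local statement I know is Theorem 1 of Chhor and Carpentier [4]. It gives a formula for $\rho^*$ for $t\in[1,2]$ and large $n$, when the null and all alternatives satisfy
$$|p(x)-p(y)|\le c_\star p(x)+L\|x-y\|^\alpha,\qquad c_\star<1/2. \tag{$\star$}$$
For $\alpha>2$ this excludes every density with a nondegenerate zero.

For multinomials, local rates are known for $t\in[1,2]$ [13, 5] and $t=\infty$ [11]; the case $t>2$ was posed as open in [5]. Sparse regimes for $t>2$ are known in Gaussian models [9, 6]. I know of no local result for densities on $\mathbb R^d$ with $t>2$.

**New results.** None of them assumes $(\star)$, and the theorems hold for all $\alpha>0$ and $n\ge1$.

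- Theorem 1 determines $\rho^*$ for every null when $t\in[1,2]$.
- Theorem 2 gives an explicit rate for all $t<\infty$. It is always an upper bound, and it is sharp when $t=1$ or the null is regular.
- Theorem 3 determines $\rho^*$ for every null when $t=\infty$.
- Proposition 4 shows that the lower bound in [4, Theorem 1] is false for $1<t\le2$. Theorem 1 replaces it.

For irregular nulls with $2<t<\infty$, I determine the radius only in the setting of Corollary 5.

Several tools are borrowed: the bulk–tail split [13, 3, 4], histograms at high smoothness [1], sparse Bernoulli priors [9, 4], the Hellinger modulus [7], and the truncated second moment method, used for counts in [11].

## 2. Results

Rescale by
$$\ell=(nL)^{-1/(\alpha+d)},\quad \rho_0=L\ell^{\alpha+d/t},\quad f=n\ell^dp_0(\ell\,\cdot),\quad q=n\ell^dp(\ell\,\cdot),\quad g=q-f .$$
Then $f\in\mathcal H(\alpha,1)$, $q\in\mathcal H(\alpha,2)$, $\int f=\int q=n$ and $\|p-p_0\|_t=\rho_0\|g\|_t$. For $t<\infty$ put $\mu^*=(\rho^*/\rho_0)^t$ and
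$$b=2\alpha+d,\qquad \tau=\frac{\alpha t+d}{\alpha+d},\qquad \kappa=\frac{2\alpha t+d}{b},\qquad t_c=2+\frac d{2\alpha}.$$
For $t>1$ we have $1<\tau<\kappa<t$. Also $t<t_c$ if and only if $\kappa<2$.

For a parameter $\mu\ge1$ and an integer $k>\tau$, let
$$h_k=\mu^{-1/((\alpha+d)(k-\tau))}\le1.$$
When $\tau<2$, put $u=h_2^\alpha$, $\zeta=(4-t)\alpha+d$ and $r=2\alpha t/\zeta$. Then $\zeta>2\alpha$, and $r<2$ exactly when $t<t_c$. Direct computation gives
$$\mu^{-1}=h_2^{\zeta-2\alpha},\qquad \mu^{-r/2}=u^{t-r},\qquad u^{t-2}=\mu^{-1}h_2^{b(\kappa-2)}. \tag{1}$$

### 2.1 Every null, $1\le t\le2$

For continuous integrable $F\ge0$ define
$$\Psi_u(F)=\int_0^u\int_{\{F>s\}}\Big(u\wedge \operatorname{dist}(x,\{F\le s\})^\alpha\Big)^{t-1}dx\,ds .$$
This is the mass of $F$ below height $u$, discounted where the level sets are thin. Write $H^2(F,f)=\int(\sqrt F-\sqrt f)^2$ and
$$\mathcal N=\Big\{F\in\mathcal H(\alpha,2):F\ge0,\ \int F=n,\ H^2(F,f)\le1\Big\},\qquad \omega(u)=\sup_{F\in\mathcal N}\Psi_u(F).$$
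Since $\Psi_u(F)\le u^{t-1}\int F\wedge u$ and $F\le2f+2(\sqrt F-\sqrt f)^2$,
$$\Psi_u(f)\le\omega(u)\le2u^{t-1}\Big(1+\int f\wedge u\Big). \tag{2}$$

**Theorem 1.** For $t\in[1,2]$ and every $p_0$,
$$\mu^*\asymp\inf\Big\{\mu\ge1:\ \mu^{-r/2}\int_{f>u}f^r+\omega(u)\le\mu\Big\}.$$

### 2.2 An explicit rate for all finite $t$

Let $J=\{j\in\mathbb N:j\ge2,\ \tau-1<j<\kappa\}$ and $s_j=h_{j+1}^b$. For $v\ge0$ define
$$G_\mu(v)=\begin{cases}u^{t-1}v\,\mathbf 1_{v\le u}+\mu^{-r/2}v^r\,\mathbf 1_{v>u},&t<t_c,\\[2pt] u^{t-1}v+\mu^{-1}v^2\log(e\mu),&t=t_c,\\[2pt] \mathbf 1_{\tau<2}\,u^{t-1}v+\mu^{-1}\Big[v^\kappa+\sum_{j\in J}s_j^{\kappa-j}v^j+\mathbf 1_{\kappa\in\mathbb N}\,v^\kappa\log_+\dfrac{s_\kappa}v\Big],&t>t_c.\end{cases}$$
This is continuous and nonincreasing in $\mu$. Set
$$M=\min\Big\{\mu\ge1:\int G_\mu(f)\le\mu\Big\}.$$
Solving term by term gives $M\asymp n^{2-\tau}+\|f\|_2\sqrt{\log(e+\|f\|_2)}$ at $t=t_c$. For $t>t_c$ and $\kappa\notin\mathbb N$ it gives
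$$M\asymp n^{(2-\tau)_+}+\Big(\int f^\kappa\Big)^{1/2}+\sum_{j\in J}\Big(\int f^j\Big)^{\frac{(j+1-t)\alpha+jd}{2\alpha+(j+1)d}}.$$
The $j$-th term comes from bumps that hide in the fluctuations of the $j$-fold collision count and create almost no $(j+1)$-fold collisions.

Call $p_0$ **$K$-regular**, for $K\ge1$, if for each $s\in(0,1]$ the set $\{f>s/K\}$ contains at least $|\{f>s\}|/K-1$ unit cubes of the integer grid. This holds in each of the following cases:

- $p_0$ is radially nonincreasing, with $K=K(d)$;
- $d=1$ and every set $\{p_0>s\}$ is a union of at most $K/2$ intervals;
- $p_0(x)\le Kp_0(y)$ whenever $\|x-y\|_\infty\le\ell$.

**Theorem 2.** Let $1\le t<\infty$. Then $\mu^*\lesssim M$ for every $p_0$. If $t=1$, then $\mu^*\asymp M$ for every $p_0$. If $p_0$ is $K$-regular, then $\mu^*\asymp M$, with the lower constant depending also on $K$.

### 2.3 Every null, $t=\infty$

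For a dyadic cube $Q$ of side $h\ge1$, let
$$I_Q=\inf_{|E|\le h^{-\alpha}}\int_{Q\setminus E}h^\alpha\log\Big(1+\frac{h^\alpha}{f}\Big).$$
Let $h_\infty$ be the largest $h\in\{1,2,4,\dots\}$ for which the sum of $e^{-I_Q}$ over the dyadic cubes of side $h$ is at least $1/2$.

**Theorem 3.** For $t=\infty$ and every $p_0$, $\rho^*\asymp L(\ell h_\infty)^\alpha$.

### 2.4 Consequences

Write the rate stated in [4, Theorem 1] as $\rho_0M_{CC}^{1/t}$. It is recalled in Section 7.

**Proposition 4.** For $t\in[1,2]$, $M_{CC}\asymp M$. For $t\in(1,2]$ and all $n,L$, there is a null satisfying $(\star)$ with $\mu^*\asymp1$ and $M_{CC}\ge n^{2-\tau}$.

Restricting the alternatives by $(\star)$ can only decrease $\mu^*$, so this contradicts the lower bound of [4]. Its upper bound remains true, even without $(\star)$.

**Corollary 5.** Fix $L$ and any $p_0$. If $t<t_c$ and $r<1$, assume $\int p_0^r<\infty$. For all $n\ge n_0(p_0,L)$,
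$$\rho^*\asymp\begin{cases}\big(L^d\|p_0\|_r^{2\alpha}n^{-2\alpha}\big)^{1/(4\alpha+d)},&t<t_c,\\ \big(L^d\|p_0\|_2^{2\alpha}n^{-2\alpha}(\log n)^\alpha\big)^{1/(4\alpha+d)},&t=t_c,\\ L^{1-\kappa/t}\big(\|p_0\|_\kappa/n\big)^{\kappa/(2t)},&t_c<t<\infty.\end{cases}$$

## 3. Active cubes

From now on "cube" means half-open dyadic cube, and sums over $h$ run over powers of 2. A cube $Q$ has side $h_Q$. We put $a_Q=h_Q^{\alpha+d}$, so that $a_Q^\tau=|Q|h_Q^{\alpha t}$.

Call $Q$ *active* for $F$ if $|F|\ge h_Q^\alpha$ throughout $Q$. If $F$ is integrable, each active cube lies in a maximal one. Let $F^\flat=\sum_Rh_R^\alpha\mathbf 1_R\le|F|$, where the sum is over the maximal active cubes.

**Lemma 6.** There are constants $C_0\ge2$, $C$, and a power of two $N$, such that every integrable $F\in\mathcal H(\alpha,3)$ satisfies the following.

(a) If $S=\sup_Q|F|\ge C_0h_Q^\alpha$, then $|F|\ge S/2$ on a subcube of $Q$ of side $h_Q/N$.

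(b) $|\{|F|>s\}|\le C|\{F^\flat>s/C\}|$ for all $s>0$.

*Proof.* (a) For $C_0$ large, a Taylor polynomial $P$ satisfies $|F-P|\le S/16$ on $Q$. Equivalence of norms on polynomials gives $\|\nabla P\|\lesssim S/h_Q$ on $Q$. Take $N$ large, and take the subcube containing a point where $|F|\ge7S/8$.

(b) Let $h$ be the largest dyadic number with $C_0h^\alpha\le s$. By (a), each cube of side $h$ that meets $\{|F|>s\}$ contains an active cube of side $h/N$. ∎

For nondecreasing left-continuous $\Phi$ with $\Phi(0)=0$, the layer-cake formula now gives
$$\int\Phi(|F|)\le C\int\Phi(CF^\flat). \tag{3}$$
Also $\|f\|_\infty\lesssim\|f^\flat\|_\infty<\infty$. Integrating over a largest active cube gives
$$\|f\|_\infty^{\kappa+d/\alpha}\lesssim\int f^\kappa. \tag{4}$$
We write $\mu_0=(1\vee\|f\|_\infty)^{(\alpha t+d)/b}$. Thus $a_Q^\tau\le\mu_0$ whenever $h_Q^b\le1\vee\|f\|_\infty$.

A family $\pi=(\pi_Q)$ of nonnegative numbers is *admissible for* $F\ge0$ if
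$$\sum\pi_Q\mathbf 1_Q\le1\qquad\text{and}\qquad\sum\pi_Qh_Q^\alpha\mathbf 1_Q\le F.$$
Its *gain* is $\Gamma(\pi)=\sum\pi_Qa_Q^\tau$.

**Lemma 7.** Let $\tau<2$, and let $F\in\mathcal H(\alpha,2)$ be nonnegative and integrable.

(a) The functional $\Psi_u$ is concave.

(b) Every disjoint family $\mathcal R$ of cubes that are active for $F$ and have sides at most $h_2$ satisfies $\sum_{\mathcal R}a_R^\tau\lesssim\Psi_u(F)$.

(c) Some such family satisfies $\int(F\wedge u)^t\lesssim\sum_{\mathcal R}a_R^\tau$.

(d) Some $\pi$, admissible for $F$ and supported on sides at most $h_2$, satisfies $\Gamma(\pi)\gtrsim\Psi_u(F)$.

*Proof.* (a) For $t=1$, $\Psi_u(F)=\int F\wedge u$. For $t>1$, Fubini's theorem gives
$$\Psi_u(F)=\int\int_0^{h_2}\Big(u\wedge\min_{\|z-x\|\le y}F(z)\Big)\,d(y^{\alpha(t-1)})\,dx.$$
Both expressions are concave.

(b) If $s<h_R^\alpha$ and $x$ lies in the middle half of $R$, then $\operatorname{dist}(x,\{F\le s\})\ge h_R/4$.

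(c) Use (3), and subdivide each maximal active cube of side greater than $h_2$ into the largest cubes of side at most $h_2$.

(d) Let $\mathcal W_s$ consist of the maximal cubes of side at most $h_2$ contained in the open set $\{F>s\}$. They partition this set. For $x\in Q\in\mathcal W_s$, maximality gives $h_2\wedge\operatorname{dist}(x,\{F\le s\})\lesssim h_Q$.

Put $S_Q=\{s\in(0,h_Q^\alpha):Q\in\mathcal W_s\}$ and $\pi_Q=|S_Q|h_Q^{-\alpha}$. Separating the cases $s<h_Q^\alpha$ and $s\ge h_Q^\alpha$, we get
$$\Psi_u(F)\lesssim\int_0^u\sum_{Q\in\mathcal W_s}|Q|h_Q^{\alpha(t-1)}ds\le\Gamma(\pi)+\int(F\wedge u)^t .$$
For fixed $x$, the sets $S_Q$ with $Q\ni x$ are disjoint subsets of $(0,F(x))$. This gives the second admissibility condition. Larger cubes correspond to lower levels. So if $S_Q\ne\emptyset$, all $S_{Q'}$ with $Q'\supseteq Q$ lie in $(0,h_Q^\alpha)$, and $\sum_{Q'\supseteq Q}\pi_{Q'}\le1$. Hence $\pi$ is admissible. Either $\pi$ or the indicator of the family in (c) has the required gain. ∎

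## 4. Upper bounds for $t<\infty$

Fix $\mu\ge1$. Call a functional $\Phi(q)\ge0$ *controlled* if, for every $\eta'>0$, some test has both errors at most $\eta'$ against $\{\Phi(q)\ge C_{\eta'}\mu\}$. Functionals that are $\lesssim\mu$ are controlled, and so are finite sums of controlled functionals.

For a family $\mathcal F$ of cubes, let $A(\mathcal F)$ be the sum of $a_R^\tau$ over those $R\in\mathcal F$ that are maximal active for $g$. By (3), $\|g\|_t^t\lesssim A(\text{all cubes})$. To prove $\mu^*\lesssim\mu$, it therefore suffices to split the cubes into boundedly many families with $A(\mathcal F)$ controlled.

### 4.1 Multiscale collision statistics

Write $\lambda_Q=\int_Qf$, $\bar f_Q=\lambda_Q/|Q|$ and $\Delta_Q=\int_Qg$.

**Lemma 8.** Let $k\ge2$ be a fixed integer and $w_Q\ge0$. If $k$ is odd, assume $\lambda_Q\le1$ whenever $w_Q>0$. Put
$$W=\Big\|\sum w_Q\mathbf 1_Q\Big\|_\infty,\qquad\sigma^2=\sum_{Q'\subseteq Q}w_Qw_{Q'}\lambda_{Q'}^k .$$
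If $W+\sigma\lesssim\mu$, then $D_k(w)=\sum w_Q|\Delta_Q|^k$ is controlled.

*Proof.* Take a small constant $\theta$, and draw $k$ independent Poisson$(\theta n)$ sample sizes. Their sum exceeds $n$ with probability at most $k\theta$. So we may assume that we observe independent Poisson processes $N_1,\dots,N_k$ of intensity $\theta q$. Set
$$T_k(w)=\sum_Qw_Q\prod_{i=1}^k\big(N_i(Q)/\theta-\lambda_Q\big).$$
The series converges absolutely in $L^1$, because $W<\infty$ and $f,q$ are integrable. Its mean is $\sum w_Q\Delta_Q^k$.

Products for disjoint cubes are independent. For $Q'\subseteq Q$ and any $\varepsilon>0$, Young's inequality bounds their covariance:
$$\Big(\Delta_Q\Delta_{Q'}+\frac{\lambda_{Q'}+\Delta_{Q'}}\theta\Big)^k-(\Delta_Q\Delta_{Q'})^k\le\varepsilon^2|\Delta_Q\Delta_{Q'}|^k+C_\varepsilon\big(\lambda_{Q'}^k+|\Delta_{Q'}|^k\big).$$
Hence $\operatorname{Var}T_k\le\varepsilon^2D_k^2+2C_\varepsilon(\sigma^2+WD_k)$. The standard deviation is therefore at most $2\varepsilon D_k+C'_\varepsilon\mu$.

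For even $k$, let $T=T_k(w)$. For odd $k$, let $T=T_k(w)+3T_{k-1}(w\lambda)$, where $(w\lambda)_Q=w_Q\lambda_Q$. In the odd case $\Delta_Q\ge-\lambda_Q$ gives $\mathbb ET\ge D_k(w)+D_{k-1}(w\lambda)$. Also, since $\lambda_Q\le1$, the quantities $W$ and $\sigma$ of the second statistic are at most those of the first.

In both cases $\mathbb ET=0$ under the null, $\mathbb ET\ge D_k(w)$ always, and $\operatorname{sd}(T)\le6\varepsilon\,\mathbb ET+C''_\varepsilon\mu$. Take $\varepsilon$ small, reject when $T$ exceeds a large multiple of $\mu$, and apply Chebyshev's inequality. ∎

On an active cube $g$ has constant sign, so $|\Delta_R|\ge a_R$. Hence $A(\mathcal F)\le D_k(w)$ for $w_Q=a_Q^{\tau-k}\mathbf 1_{Q\in\mathcal F}$. We call this *using order $k$ on $\mathcal F$*. Two estimates apply to these weights.

If $k>\tau$ and all sides in $\mathcal F$ exceed $h_k$, the weights decrease geometrically along ancestors. Thus
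$$W\lesssim\mu,\qquad\sigma^2\lesssim\sum_{\mathcal F}w_Q^2\lambda_Q^k=\sum_{\mathcal F}h_Q^{b(\kappa-k)}|Q|\bar f_Q^{\,k}. \tag{5}$$
If $k<t$, Jensen's inequality gives $w_{Q'}\lambda_{Q'}^k\le h_{Q'}^{\alpha(t-k)}\int_{Q'}f^k$. Summing over descendants yields
$$\sigma^2\lesssim\sum_{\mathcal F}h_Q^{b(\kappa-k)}\int_Qf^k. \tag{6}$$

### 4.2 The case $t<t_c$

We show that $\mu^*\lesssim\mu$ whenever
$$\mu^{-r/2}\int_{f>u}f^r+u^{t-2}\int_{f\le u}f^2+\omega(u)\lesssim\mu. \tag{7}$$
By (2), this holds for $\mu=M$. If $t\le2$, Lemma 7(b,c) bounds the middle term by $\int(f\wedge u)^t\lesssim\omega(u)$. So (7) also holds for every $\mu$ in the set in Theorem 1.

*Cubes of side at most $h_2$.* A cube active for $g$ is active for $q$ or for $f$. By Lemma 7(b), these cubes contribute $\lesssim\Psi_u(q)+\omega(u)$. It remains to control $\Psi_u(q)$.

For $B\ge1$, the alternatives with $\Psi_u(q)>B\omega(u)$ form a convex set. For such a $q$, concavity shows that $F=f+(q-f)/B$ has $\Psi_u(F)>\omega(u)$. Hence $H^2(F,f)>1$, and convexity of $H^2$ gives $H^2(p,p_0)=H^2(q,f)/n>B/n$.

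We use Le Cam's theorem [12, §16.4]: if $H^2(p,p_0)\ge\epsilon$ for every $p$ in a convex set of densities, some test on $n$ observations has risk at most $e^{-n\epsilon/2}$ against that set. Here the risk is at most $e^{-B/2}$, so $\Psi_u(q)$ is controlled.

*Larger cubes.* Put $z_Q=\mu^{-1}\bar f_Q^{\,2}h_Q^{-\zeta}$ and $\Sigma=\sum_{h_Q>h_2}a_Q^\tau(1\wedge z_Q)$. The cubes with $z_Q>1$ contribute at most $\Sigma$. On the others use order 2; then (5) gives $\sigma^2\lesssim\mu\Sigma$. So it suffices to show $\Sigma\lesssim\mu$.

For $h_Q>h_2$ we claim that
$$|Q|(1\wedge z_Q)\lesssim\int_Q1\wedge(\mu^{-1}f^2h_Q^{-\zeta}).$$
If $\sup_Qf\ge C_0h_Q^\alpha$, this follows from Lemma 6(a). Otherwise $\mu^{-1}f^2h_Q^{-\zeta}\le C_0^2$ on $Q$ by (1), and the claim follows from Jensen's inequality. Therefore
$$\Sigma\lesssim\int\sum_{h>h_2}\min\big(h^{\alpha t},\mu^{-1}f^2h^{\alpha t-\zeta}\big).$$
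Since $\alpha t<\zeta$, the inner sum is $\lesssim\min(\mu^{-r/2}f^r,u^{t-2}f^2)$. Now (7) gives $\Sigma\lesssim\mu$.

### 4.3 The case $t\ge t_c$

Take $\mu=M$, so that $\int f^\kappa\le\mu^2$. Since $\mu_0^2=(1\vee\|f\|_\infty)^{\kappa+d/b}$ and $d/b<d/\alpha$, (4) gives
$$\mu_0\lesssim\mu^{1-c}\quad\text{for a constant }c>0. \tag{8}$$
Let $k_0=\lfloor\tau\rfloor$ and $k_1=\lfloor\kappa\rfloor+1$.

*The smallest cubes.* If $k_0=1$, put $\underline h=h_2$. The cubes of side at most $\underline h$ contribute at most $u^{t-1}\|g\|_1\le2u^{t-1}n\le2\mu$.

If $k_0\ge2$, then $k_0\in J$, so $\int f^{k_0}$ is at most a fixed power of $\mu$. We can therefore choose a dyadic $\underline h\le h_{k_0+1}$ with $\log(1/\underline h)\lesssim\log(e\mu)$ and
$$\sum_{h_Q=\underline h}\lambda_Q^{k_0}\le\underline h^{\,d(k_0-1)}\int f^{k_0}\le1.$$
The maximal active cubes inside a cube $Q$ of side $\underline h$ contribute at most $(\int_Q|g|)^{k_0}\le(|\Delta_Q|+2\lambda_Q)^{k_0}$. The sum over $Q$ is controlled, by Lemma 8 with $w_Q=\mathbf 1_{h_Q=\underline h}$. In this case we define $h_{k_0}=\underline h$.

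Only sides greater than $\underline h$ remain. There are $O(\log(e\mu))$ scales between $\underline h$ and $1\vee\|f\|_\infty^{1/b}$.

*Cubes with $\bar f_Q>h_Q^b$.* Use order 2. If $\tau<2$, then $W\lesssim\mu$ by (5). Otherwise $W\lesssim\mu_0\log(e\mu)\lesssim\mu$ by (8).

If $\kappa=2$, (6) gives $\sigma^2\lesssim\log(e\mu)\int f^2\le\mu^2$. If $\kappa>2$, let $f^*$ be the dyadic maximal function of $f$. Then (6) and the maximal inequality give $\sigma^2\lesssim\int f^2(f^*)^{\kappa-2}\lesssim\int f^\kappa\le\mu^2$.

*Cubes with $\bar f_Q\le h_Q^b$.* Use

- order $k$ on sides in $(h_k,h_{k+1}]$, for $2\vee k_0\le k<k_1$;
- order $k_1$ on sides in $(h_{k_1},1]$;
- order $2k_1$ on sides greater than 1.

Odd orders occur only where $\lambda_Q\le1$. If $k>\tau$, then $W\lesssim\mu$ by (5). If $k=k_0$, then $w_Q\le1$ and $W\lesssim\log(e\mu)$.

For $k<\kappa$ we have $k\in J$, and (6) gives $\sigma^2\lesssim s_k^{\kappa-k}\int f^k\le\mu^2$. For $k=\kappa=2$ it gives $\sigma^2\lesssim\log(e\mu)\int f^2\le\mu^2$.

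For the remaining orders use (5). Apply Jensen's inequality to the convex function that equals $v^k$ on $[0,h_Q^b]$ and continues along its tangent. This gives $|Q|\bar f_Q^{\,k}\le k\int_Qf(f\wedge h_Q^b)^{k-1}$. Hence, summing over the scales in use,
$$\sigma^2\lesssim\int f\sum_h(f\wedge h^b)^{k-1}h^{b(\kappa-k)}.$$
For $k>\kappa$ this is $\lesssim\int f^\kappa$. For $k=\kappa\ge3$ it is $\lesssim\int f^\kappa(1+\log_+(s_\kappa/f))$. Both are at most $\mu^2$.

This proves the upper bounds in Theorems 1 and 2.

## 5. Lower bounds

Let $\phi(x)=c\prod_i\exp(-1/(x_i(1-x_i)))$ on $(0,1)^d$, and $\phi=0$ elsewhere. Choose $c$ so that $\phi\le1$ and $\phi\in\mathcal H(\alpha,\delta/4)$. For a cube with lower corner $x_Q$, put $\phi_Q=h_Q^\alpha\phi((\cdot-x_Q)/h_Q)$. The Taylor remainder of $\phi_Q$ between two points vanishes unless one of them lies in $Q$. So finite sums satisfy
$$\sum c_Q\phi_Q\in\mathcal H\Big(\alpha,\ \tfrac\delta2\big\|\textstyle\sum|c_Q|\mathbf 1_Q\big\|_\infty\Big). \tag{9}$$

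Put $\eta'=(1-\eta)/8$ and $\Theta=16/\eta'$. Let $\mathbf P_F$ be the law of a Poisson process of intensity $\Theta F$. We use the standard facts that $\mathrm{TV}^2\le H^2\le\chi^2$, that $H^2$ is subadditive on products, and that $H^2(\mathbf P_F,\mathbf P_f)\le\Theta H^2(F,f)$.

### 5.1 Reduction to Poisson mixtures

**Lemma 9.** Let $t\in[1,\infty]$. There is a constant $\varepsilon_0>0$ with the following property. Let $\tilde q\ge0$ be a random function taking finitely many values, with $\mathrm{TV}(\mathbb E\mathbf P_{\tilde q},\mathbf P_f)\le4\eta'$. Suppose that, with probability at least $1-\eta'$, we have $|\int\tilde q-n|\le\varepsilon_0n$ and
$$\tilde q=f+\sum_{Q\in\mathcal A}\phi_Q+\varrho,$$
where $\mathcal A$ is a finite disjoint family, $\varrho\in\mathcal H(\alpha,\varepsilon_0)$ and $\|\sum_{\mathcal A}\phi_Q\|_t\ge z$. Then $\rho^*\gtrsim\rho_0z$.

*Proof.* On the good event write $\int\tilde q=(1+\epsilon)n$ and $q=\tilde q/(1+\epsilon)$. For small $\varepsilon_0$, (9) gives $q\in\mathcal H(\alpha,1+\delta)$. Moreover,
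$$(1+\epsilon)(q-f)=\sum_{\mathcal A}\phi_Q+(\varrho-\epsilon f).$$
On each $Q\in\mathcal A$, the last term is within $O(\varepsilon_0h_Q^\alpha)$ of a polynomial of degree less than $\alpha$. The function $\phi$ has positive distance from these polynomials in $L_t([0,1]^d)$. So $\|q-f\|_t\ge c'z$ for a constant $c'>0$, if $\varepsilon_0$ is small.

Suppose a test has risk at most $\eta+\eta'$ at separation $c'\rho_0z$. Apply it to $n$ randomly chosen points of the Poisson process. Under the null, and on the good event, Chebyshev's inequality shows that there are fewer than $n$ points with probability at most $8/\Theta=\eta'/2$. We obtain a test between $\mathbf P_f$ and $\mathbb E\mathbf P_{\tilde q}$ with total error at most $\eta+3\eta'<1-4\eta'$. This contradicts the bound on total variation. ∎

For the rest of this section $t<\infty$. A single bump gives
$$\mu^*\gtrsim\mu_0\ge1. \tag{10}$$
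Indeed, since $\|f^\flat\|_\infty\gtrsim\|f\|_\infty$, there is a cube $R$ with $a_R^\tau\gtrsim\mu_0$ such that either $h_R=1$, or $h_R>1$ and $f\ge h_R^b$ on $R$. In both cases $a_R\le n$. Take $Q\subset R$ of side $\varepsilon h_R$. Then $\int\phi_Q\le\varepsilon^dn$, and
$$H^2(f+\phi_Q,f)\le\min\Big(\int\phi_Q,\int\phi_Q^2/f\Big)\le\varepsilon^d.$$
Apply Lemma 9 with $\varepsilon$ a small constant.

### 5.2 Priors on trees of cubes

Put $\beta_Q=a_Q^\tau/\mu$. For $k>\tau$, we have $a_Q^k\le\beta_Q$ exactly when $h_Q\le h_k$.

Call $\pi$ *rooted* if it is supported on subcubes of disjoint cubes $R$, called roots, such that $f\ge v_R>0$ on $R$ and $\pi_Q$ depends only on $h_Q$ within each root. For $Q\subseteq R$, write $y_Q=h_Q^b/v_R$.

**Proposition 10.** Let $\pi$ be admissible for $F$, with $\Gamma(\pi)\gtrsim\mu$. Each of the following conditions implies $\mu^*\gtrsim\mu$. Inequalities involving $Q$ are required only where $\pi_Q>0$.

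- **(A)** $\tau<2$, $F\in\mathcal N$, and $h_Q\le h_2$.
- **(B)** $F=f$, $\pi$ is rooted, $y_R\le1$, and $\pi_Qy_Q^2\le\beta_Q$.
- **(C)** $F=f$, $\pi$ is rooted, and for a fixed integer $j\ge2$ with $j>\tau-1$ we have $h_R\le h_{j+1}$, $y_Q\ge1$ and $\pi_Qy_Q^j\le\beta_Q$.

*Proof.* Truncate $\pi$ to a finite support with $\Gamma(\pi)\ge c\mu$, where $c\le1$ is a constant. In the rooted cases, do this by keeping finitely many roots and scales.

Let $\varepsilon$ be a small constant. Multiply $\pi$ by a factor at most $\varepsilon$, so that its gain becomes $\Gamma=\varepsilon c\mu$. Replace $F$ by $f+\varepsilon(F-f)$. Then $\pi$ is still admissible for $F$, and
$$\sum\pi_Q\mathbf 1_Q\le\varepsilon,\quad\sum\pi_Qa_Q\le\varepsilon n,\quad\sum\pi_Q\beta_Q\le\varepsilon,\quad H^2(F,f)\le\varepsilon,\quad F-f\in\mathcal H(\alpha,3\varepsilon).$$
All cubes in the support satisfy $a_Q^\tau\le\mu_0$. By (10) we may assume $\mu_0\le\varepsilon\Gamma$.

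Let $\xi_Q\sim\mathrm{Bernoulli}(\pi_Q)$ be independent, and let $\iota_Q=\prod_{Q'\supsetneq Q}(1-\xi_{Q'})$. Define
$$g=\sum_Q\iota_Q(\xi_Q-\pi_Q)\phi_Q,\qquad\tilde q=F+g\ge0 .$$
The coefficients of $g$ are centred and uncorrelated, with variances at most $\pi_Q$.

The family $\mathcal A=\{Q:\iota_Q\xi_Q=1\}$ is disjoint. By (9), $\tilde q$ has the form in Lemma 9, with $\varrho\in\mathcal H(\alpha,4\varepsilon)$. Also $\mathbb E|\int g|\le2\varepsilon n$.

The sum $\sum\xi_Qa_Q^\tau$ has mean $\Gamma$ and variance at most $\varepsilon\Gamma^2$. The sum $\sum(1-\iota_Q)\xi_Qa_Q^\tau$ has mean at most $\varepsilon\Gamma$. So $\sum_{\mathcal A}a_Q^\tau\ge\Gamma/2$ with probability at least $1-20\varepsilon$. By Lemma 9, it remains to show that $\mathrm{TV}(\mathbb E\mathbf P_{F+g},\mathbf P_F)\lesssim\sqrt\varepsilon$.

*Case (A).* Add the terms of $g$ one at a time, in order of nonincreasing size, and condition on the earlier variables. Adding the term of $Q$ does nothing if $\iota_Q=0$. Otherwise it changes $\mathbf P_{F_0+\pi_Q\phi_Q}$ into $\mathbb E\mathbf P_{F_0+\xi_Q\phi_Q}$, for some $F_0\ge0$.

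Both processes consist of $\mathbf P_{F_0}$ together with a random number of independent points of density proportional to $\phi_Q$. With $a=\Theta\int\phi_Q$, these numbers have laws $P=\mathrm{Poi}(\pi_Qa)$ and $P'=(1-\pi_Q)\delta_0+\pi_Q\mathrm{Poi}(a)$. The means agree, so
$$\mathrm{TV}(P,P')\le\sum_{k\ge2}(k+1)(P_k+P'_k)\le\tfrac32\sum_kk(k-1)(P_k+P'_k)\le3\pi_Qa^2\lesssim\pi_Q\beta_Q .$$
Summing over $Q$ gives $O(\varepsilon)$.

*The rooted cases.* Different roots are independent. Fix a root $R$, put $v=v_R$, and restrict everything to $R$. It suffices to bound the squared Hellinger distance by a constant times $B=\sum_{Q\subseteq R}\pi_Q\beta_Q\le1$.

Let $g'$ be an independent copy of $g$, and let $Z=\Theta\int_Rgg'/f$. Note that $|g|\le2h_R^\alpha$. For $l\ge1$ define
$$c_l=\sum_Q\pi_Qh_Q^{\alpha l}\mathbf 1_{Q^l}\ \text{ on }R^l,\qquad X_l=v^{-l}\|c_l\|_2^2,\qquad X_{l,h}=\sum_{h_Q=h}\pi_Q^2y_Q^l .$$
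Expanding the square gives
$$X_l=\sum_{h,h'}\sqrt{X_{l,h}X_{l,h'}}\Big(\frac{h\wedge h'}{h\vee h'}\Big)^{d(l-1)/2}. \tag{11}$$
In particular $X_l\lesssim\sum_Q\pi_Q^2y_Q^l$ for $l\ge2$.

*Case (B).* The $\chi^2$ divergence equals $\mathbb Ee^Z-1$. We have $\mathbb EZ=0$ and $|Z|\le4\Theta y_R\le4\Theta$. Since the coefficients of $g$ are uncorrelated,
$$\mathbb Ee^Z-1\lesssim\mathbb EZ^2\le\Theta^2X_2\lesssim B.$$

*Case (C).* By (11), $X_l\lesssim B$ for $2\le l\le j$. The same holds for $l=1$ by Cauchy–Schwarz, because $X_{1,h}=X_{2,h}\,v/h^b$ and $\sum_{h^b\ge v}v/h^b\lesssim1$.

Use $|g|\le\sum(\xi_Q+\pi_Q)h_Q^\alpha\mathbf 1_Q$, expand a product, and group equal cubes. This gives
$$\mathbb E\prod_{i=1}^k|g(x_i)|\lesssim\sum_{\mathcal P}\prod_{S\in\mathcal P}c_{|S|}(x_S),$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. Taking $L_2(R^k)$ norms, we get for $1\le k\le j$
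$$\mathbb EZ^k\lesssim\sum_{\mathcal P}\prod_{S\in\mathcal P}X_{|S|}\lesssim B.$$
Next, $(\sum\pi_Qa_Q)^2=v|R|X_1\lesssim B$, because $v\le h_R^b\le1$. Rosenthal's inequality for nonnegative variables then gives
$$\mathbb E\|g\|_1^{j+1}\lesssim\sum\pi_Qa_Q^{j+1}+\Big(\sum\pi_Qa_Q\Big)^{j+1}\lesssim B .$$

Let $x_i$ be the points of the process. Define $U_k(g)$ by
$$e^{-s\Theta\int g}\prod_i\Big(1+s\frac{g(x_i)}{f(x_i)}\Big)=\sum_{k\ge0}s^kU_k(g).$$
At $s=1$ this is the likelihood ratio of $\mathbf P_{f+g}$ to $\mathbf P_f$. Under $\mathbf P_f$, the product of the left sides for $(s,g)$ and $(s',g')$ has mean $e^{ss'Z}$. Hence $\mathbf E_f[U_k(g)U_l(g')]=\mathbf 1_{k=l}Z^k/k!$.

The coefficients $U_k(g)$ are dominated by those of $e^{s\Theta\|g\|_1}\prod_i(1+s|g(x_i)|/f(x_i))$, whose mean is $e^{2s\Theta\|g\|_1}$. Hence $\mathbf E_f|U_k(g)|\le(2\Theta\|g\|_1)^k/k!$.

Write the likelihood ratio of the mixture as $1+V_1+V_2$, where $V_1$ collects the orders $1,\dots,j$. Pointwise,
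$$\big(\sqrt{1+V_1+V_2}-1\big)^2\le|V_1+V_2|\wedge|V_1+V_2|^2\le4V_1^2+2|V_2|.$$
Since $\|g\|_1\le2$, it follows that $H^2\lesssim\sum_{k=1}^j\mathbb EZ^k+\mathbb E\|g\|_1^{j+1}\lesssim B$. ∎

In applying Proposition 10, admissibility up to a constant factor is enough. By (10), we may always assume that $\mu\ge\mu_0$ and that $\mu$ exceeds a large constant.

### 5.3 Proof of Theorem 1

We prove two implications, both valid for all $t<t_c$.

*Tail.* If $\omega(u)\gtrsim\mu$, then Lemma 7(d) and case (A) give $\mu^*\gtrsim\mu$. This only needs $\tau<2$.

*Bulk.* Suppose $\mu^{-r/2}\int_{f>u}f^r\gtrsim\mu$. By (3), $\mu^{-r/2}\int_{f^\flat>u/C}(f^\flat)^r\gtrsim\mu$. Let $S$ be a maximal active cube for $f$ with $v=h_S^\alpha>u/C$. By (1),
$$(v^2/\mu)^{1/\zeta}=h_2(v/u)^{2/\zeta}\lesssim h_2(v/u)^{1/\alpha}=h_S.$$
Divide $S$ into roots of the largest dyadic side $h\le h_S\wedge(v^2/\mu)^{1/\zeta}$, and put $v_R=v$ and $\pi_R=1$. This is admissible. Its gain per unit volume is $h^{\alpha t}\asymp\mu^{-r/2}v^r$.

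We have $\beta_R/y_R^2=\mu^{-1}v^2h^{-\zeta}\ge1$. Also $\mu\ge\mu_0$ gives $h^\zeta\le v^{2-(\alpha t+d)/b}=v^{\zeta/b}$, so $y_R\le1$. Case (B) gives $\mu^*\gtrsim\mu$.

Thus $\mu^*\gtrsim\mu$ for every $\mu\ge1$ outside the set in Theorem 1. Together with (10) and Section 4.2, this proves the theorem. ∎

### 5.4 Proof of Theorem 2

By (10) we may assume that $\mu=M>1$, so that $\int G_\mu(f)=\mu$. For $t=1$ we have $\Psi_u(f)=\int f\wedge u$, and Section 5.3 gives the result.

For general $t$, partition $\mathbb R^d$ into *plateaus*. These are the maximal active cubes $S$ for $f$ of side at least 1, with level $v=h_S^\alpha$, and the remaining unit cubes $S$, with level $v=\inf_Sf<1$. Let $f_\circ\le f$ be the resulting step function. Each plateau has side at least $1\vee v^{1/b}$.

Regularity for small $s$, and Lemma 6(b) for large $s$, give
$$|\{f>s\}|\le C\mathbf 1_{s\le C}+C|\{f_\circ>s/C\}|\qquad(s>0).$$
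The function $G_\mu$ is nondecreasing, with $G_\mu(2v)\lesssim G_\mu(v)$ and $G_\mu(1)\lesssim1$. So $\int G_\mu(f)\lesssim1+\int G_\mu(f_\circ)$. For large $\mu$ this yields
$$\int G_\mu(f_\circ)\gtrsim\mu. \tag{12}$$
We show that (12) implies $\mu^*\gtrsim\mu$, with no further use of regularity.

Up to a constant, $G_\mu(v)$ is bounded by the sum of the following terms, each included only in the stated range.

1. $u^{t-1}(v\wedge u)$, if $\tau<2$.
2. $\mu^{-r/2}v^r\mathbf 1_{v>u}$, if $t<t_c$.
3. $\mu^{-1}v^2\log(e\mu)\mathbf 1_{v>u^2}$, if $t=t_c$.
4. $\mu^{-1}v^\kappa$, if $t>t_c$.
5. $\mu^{-1}v^j\sum_{h:\,v\le h^b\le s_j}h^{b(\kappa-j)}$, if $t>t_c$, for each $j\in J$ and for $j=\kappa$ when $\kappa\in\mathbb N$.

To check this, note first that for $t\ge t_c$ and $v>u$, (1) gives $u^{t-1}v\le u^{t-2}v^2\le\mu^{-1}s_2^{\kappa-2}v^2$. Second, for $t=t_c$ and $v\le u^2$, we have $\mu^{-1}v^2\log(e\mu)\le u^tv\log(e\mu)\lesssim u^{t-1}v$. Third, the $j$-th term of $G_\mu$ is $\lesssim$ term 5 if $v\le2^{-b}s_j$, and $\lesssim$ term 4 otherwise.

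By (12), one of these terms, evaluated at $f_\circ$, has integral $\gtrsim\mu$. We treat them in turn.

*Terms 1 and 2.* Integrating over the middle halves of the plateaus gives $\Psi_u(f)\gtrsim u^{t-1}\int f_\circ\wedge u$. So both terms are covered by Section 5.3.

*Term 3.* Divide each plateau of level $v>u^2$ into roots of the largest dyadic side at most $v^{1/b}$. Put $\pi_Q=\beta_Q/y_Q^2=\mu^{-1}v^2h_Q^{-\zeta}$ whenever
$$h_2\vee(v^2/\mu)^{1/\zeta}\le h_Q\le v^{1/b}.$$
These weights are at most 1 and decrease geometrically with the side. By (1), $\pi_Qh_Q^\alpha\le v\sqrt{\pi_Q}$. So $\pi$ is admissible up to a constant.

Since $\zeta=\alpha t$, each scale gains $v^2/\mu$ per unit volume. The ratio of the two endpoints is at least $h_2^{-d/b}\wedge(\mu/\mu_0)^{1/\zeta}$. By (8), there are $\gtrsim\log(e\mu)$ scales. Apply (B).

*Term 4.* On each plateau of level $v>0$, choose roots in the same way. Put $\pi_R=\beta_R\le1$ on the roots only. Then $\pi_Rh_R^\alpha\le h_R^b\le v$, whether $h_R\ge1$ or $h_R<1$. The gain per unit volume is $\mu^{-1}h_R^{b\kappa}\asymp\mu^{-1}v^\kappa$. Apply (B).

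*Term 5.* Divide each plateau with $0<v\le s_j$ into roots of the largest dyadic side at most $h_{j+1}$. Put $\pi_Q=\beta_Qy_Q^{-j}$ whenever $v\le h_Q^b\le s_j$. The gain per unit volume is exactly term 5. The bounds $\pi_Q\le h_Q^{\alpha t+d}$ and $\pi_Qh_Q^\alpha\le vh_Q^{\alpha(t-1)}$ give admissibility up to a constant. Apply (C). ∎

### 5.5 Proof of Corollary 5

Let $G^0_\mu(v)$ be $\mu^{-r/2}v^r$, $\mu^{-1}v^2\log(e\mu)$ or $\mu^{-1}v^\kappa$ in the three cases. Let $\gamma=r\wedge1$ in the first case and $\gamma=1$ otherwise. Then $G_\mu\asymp G_\mu^0$ on $[1,\infty)$. Both $G_\mu(v)/v^\gamma$ and $G^0_\mu(v)/v^\gamma$ are nondecreasing.

Let $C\ge1$ be the constant in (3). Since $n\ell^d\to\infty$, for large $n$ the set $\{f>C\}$ carries at least half of $\int f^\gamma$. It then carries at least half of both $\int G_\mu(f)$ and $\int G^0_\mu(f)$. Also $M>1$ for large $n$, because $\int f^\gamma\to\infty$.

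Now (3) gives (12) for $\mu=M$. So $\mu^*\asymp M\asymp\int G^0_M(f)$. Solving for $M$ and undoing the rescaling gives the result. ∎

## 6. Proof of Theorem 3

Write $y=h^\alpha$ and $a=h^{\alpha+d}$. The infimum in $I_Q$ is attained by a set $E_Q\subseteq Q$ of measure $1/y$ on which $f$ is smallest. For $h=1$, all $I_Q$ vanish. For $a\ge2$, Jensen's inequality gives $I_Q\ge(a-1)\log(1+(a-1)/\lambda_Q)$, and so $\sum e^{-I_Q}\le n/(a-1)$. Hence $h_\infty$ exists and $h_\infty^{\alpha+d}\le3n$.

*Upper bound.* Let $h=2h_\infty$, so that $\sum e^{-I_Q}<1/2$. Let $A$ be a large constant. If $\|g\|_\infty>2Ay$, Lemma 6(a) provides a cube of side $h$ on which $|g|\ge Ay$, with constant sign.

As in Lemma 8, we may observe a Poisson process $N_1$ of intensity $\theta q$, with $\theta\le1$. Reject if any point falls in $\{f=0\}$. This handles the cubes with $|Q\cap\{f=0\}|\ge1/y$, because that set then has $q$-mass at least $A$.

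On any other cube, choose a finite level $c_Q$ such that $\log(1+y/f)$ is at least $c_Q$ on $E_Q$ and at most $c_Q$ on $Q\setminus E_Q$. Put
$$w=c_Q\wedge\log(1+y/f),\qquad J_Q=\int_Qyw=I_Q+c_Q,\qquad T_Q=\int_Qw\,dN_1-\theta\int_Qwf .$$
Under the null,
$$\log\mathbb Ee^{\pm T_Q}\le\int_Qf(e^w-1-w)\le\int_Qfw(e^w-1)\le J_Q.$$
Reject if $|T_Q|>BJ_Q$ for some $Q$, where $B\ge2$. The type I error is at most $2\sum e^{-(B-1)I_Q}\le2^{2-B}$.

On a cube where $|g|\ge Ay$, we have $|\mathbb ET_Q|\ge\theta AJ_Q$. Since $wf\le y$ and $w\le J_Q$, we also have $\operatorname{Var}T_Q\le J_Q+J_Q|\mathbb ET_Q|$. Finally $J_Q\ge\log2$. Take $B$ large, then $A$ large, and apply Chebyshev's inequality.

*Lower bound.* Let $h=h_\infty$. Choose a probability vector $(\pi_Q)$ on finitely many cubes of side $h$, with $\pi_Q\le4e^{-I_Q}$. In each of them fix a subcube $Q'$ of side $\varepsilon h$. Let $\tilde q=f+\phi_{Q'}$ with probability $\pi_Q$. The added mass is at most $3\varepsilon^{\alpha+d}n$. By Lemma 9, it suffices to show that $\mathrm{TV}(\mathbb E\mathbf P_{\tilde q},\mathbf P_f)\to0$ as $\varepsilon\to0$, uniformly in $f$.

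Put $\gamma=\varepsilon^{\alpha/4}$ and $g_Q=\phi_{Q'}\mathbf 1_{Q\setminus E_Q}$. Replacing $\phi_{Q'}$ by $g_Q$ costs at most $\Theta\gamma^4$ in total variation. Let $\Lambda_Q=d\mathbf P_{f+g_Q}/d\mathbf P_f$. The Kullback–Leibler divergence satisfies
$$\mathrm{KL}\le\Theta\int g_Q\log(1+g_Q/f)\le\Theta\gamma^4I_Q.$$
Under $\mathbf P_{f+g_Q}$, the mean of $(\log\Lambda_Q)_-$ is at most $\mathrm{TV}\le\sqrt{\mathrm{KL}}$. So the mean of $(\log\Lambda_Q)_+$ is $\lesssim\gamma^2(1+I_Q)$. Hence the event $A_Q=\{\log\Lambda_Q\le\gamma(1+I_Q)\}$ has probability $1-O(\gamma)$.

Let $\Lambda=\sum\pi_Q\Lambda_Q\mathbf 1_{A_Q}$. Under $\mathbf P_f$ its summands are independent, its mean is $1-O(\gamma)$, and
$$\mathbf E_f\Lambda^2\le1+\sum\pi_Q^2\big(e^{\gamma(1+I_Q)}-1\big)\le1+4\sup_{I\ge0}e^{-I}\big(e^{\gamma(1+I)}-1\big)=1+O(\gamma).$$
Thus $\mathrm{TV}(\sum\pi_Q\mathbf P_{f+g_Q},\mathbf P_f)\le\mathbf E_f(1-\Lambda)_+=O(\sqrt\gamma)$. ∎

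## 7. Proof of Proposition 4

Put $D=d/\alpha$, $m(s)=\int_{f<s}f$ and $V(s)=\int_{f<s}f^2$. In our units, with small constants $c_1,c_2$, the quantities of [4] are
$$u_{aux}=\sup\{s:V(s)\le c_1m(s)^{D/(1+D)}\},\qquad\mathcal I=\int_{f\ge u_{aux}}f^r,\qquad u_1=\mathcal I^{-1/(2+D-r)},$$
$$u_B=u_{aux}\vee c_2u_1,\qquad M_{CC}=1+\mathcal I^{\zeta/(4\alpha+d)}+m(u_B)^{2-\tau}.$$
By monotone convergence, the inequality defining $u_{aux}$ also holds at $s=u_{aux}$.

**The two formulas agree.** Let $\psi(z)=z$ for $z\le1$ and $\psi(z)=z^r$ for $z>1$. Put $E(s)=s^{2+D}\int\psi(f/s)$. Then $E(cs)\le c^DE(s)$ for $c\le1$, so $E(u_*)=1$ has a unique solution. With $u_2=m(u_B)^{-1/(1+D)}$, we have
$$M=(1\wedge u_*)^{t-2-D},\qquad M_{CC}\asymp(1\wedge u_1\wedge u_2)^{t-2-D}.$$
It suffices to show that $u_*\asymp u_1\wedge u_2$.

Let $s=u_1\wedge u_2$. On $\{f\ge u_B\}$ we have $f/s\ge c_2$, so $\psi(f/s)\lesssim(f/s)^r$. On $\{u_{aux}\le f<u_B\}$ use $\psi(z)\le z+z^r$. On $\{f<u_{aux}\}$ use $\psi(z)\le z+z^2$. This gives
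$$E(s)\lesssim s^{2+D-r}\mathcal I+s^{1+D}m(u_B)+s^DV(u_{aux})\lesssim1.$$
Hence $u_1\wedge u_2\lesssim u_*$.

Conversely, $m(u_*)\le u_*^{-1-D}$ and $V(s)\le s\,m(s)$ imply $u_{aux}\ge c_1u_*$. Then $E(c_1u_*)\le1$ gives $u_1\gtrsim u_*$. Next,
$$m(u_{aux})\le m(u_*)+V(u_{aux})/u_*\le u_*^{-1-D}+c_1m(u_{aux})^{D/(1+D)}/u_*,$$
so $m(u_{aux})\lesssim u_*^{-1-D}$. If $u_B>u_{aux}$, then
$$m(u_B)-m(u_{aux})\le\mathcal I\max\big(u_{aux}^{1-r},(c_2u_1)^{1-r}\big)\lesssim u_*^{-1-D}.$$
Hence $u_2\gtrsim u_*$ as well, and $M\asymp M_{CC}$.

**Bumps satisfy $(\star)$.** If the constant in $\phi$ is small enough, every sum of disjoint bumps $\phi_Q$ satisfies $(\star)$ with constants $(c_\star,\delta/2)$. For $\alpha\le1$ this follows from (9). For $\alpha>1$, the $1/\alpha$-th power of the sum is Lipschitz with a small constant, and $|x^\alpha-y^\alpha|\le c_\star x^\alpha+C|x-y|^\alpha$ for $x,y\ge0$.

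**The counterexample.** Let $1<t\le2$. Choose a dyadic $w$ so small that $nw^{\alpha(t-1)}\le1$ and $nw^\alpha\le c_1$. Take cubes $Q_1,\dots,Q_k$ of side $w$ with distinct parents. Put $f=c\sum_i\phi_{Q_i}$, with $k$ and $c\le1$ chosen so that $\int f=n$. This null satisfies $(\star)$. Since $\int f^2\le nw^\alpha\le c_1$, we have $u_{aux}=\infty$. So $M_{CC}\ge n^{2-\tau}$.

Let $S=\bigcup_iQ_i$, and reject if any rescaled observation falls outside $S$. The type I error is zero. The type II error is at most $\exp(-\int_{S^c}q)$.

The maximal active cubes for $g$ of side at most $w$ contribute at most $w^{\alpha(t-1)}\|g\|_1\le2$ to $\sum a_R^\tau$. A larger maximal active cube $R$ has at least half its volume outside $S$, where $q=|g|\ge h_R^\alpha$. So $a_R\le2\int_{R\setminus S}q$. By (3),
$$\|g\|_t^t\lesssim1+\Big(\int_{S^c}q\Big)^\tau .$$
The test therefore has risk at most $\eta$ once $\|g\|_t$ exceeds a constant. With (10), $\mu^*\asymp1$. ∎

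**Remarks.**

1. The gap in [4] is in the tail lower bound. The mean of its prior matches $p_0$ only cell by cell, whereas the position of a single observation within a cell is informative. The estimate of "Term 2" there omits the division of the conditional densities by the cell mass.

2. For $\alpha\le1$, the symmetric decreasing rearrangement of the counterexample stays in $\mathcal H(\alpha,1)$, since rearrangement does not increase the modulus of continuity [2, Ch. 2]. It is regular, so its radius satisfies $\mu^*\asymp n^{2-\tau}$. Thus for $\alpha\le1$ and $1<t\le2$, no formula depending only on the volumes $|\{p_0>s\}|$ can give the radius of every null.
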